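\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb,url}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divi}{\operatorname{div}}

\title{Universal inequalities between Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two linear inequalities that hold for the Hodge numbers of every compact K\"ahler threefold and do not follow from the hard Lefschetz theorem. One of them, $\chi(\OO_X)\leq h^{1,1}(X)$, is a three-dimensional form of the Bogomolov--Miyaoka--Yau inequality. We then determine, in every dimension, all universal linear inequalities between $h^{1,1}$ and the birationally invariant Hodge numbers $h^{p,0}$. Apart from the trivial ones, they have one generator for surfaces, two for threefolds, and none in higher dimensions. For threefolds this accounts for every linear inequality that does not involve $h^{2,1}$.
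\end{abstract}

\maketitle

\section{Introduction}

Kotschick and Schreieder~\cite{KS} computed the ring of formal linear combinations of Hodge diamonds of compact K\"ahler manifolds. They deduced that the Hodge numbers satisfy no linear relations or congruences other than the symmetries $h^{p,q}=h^{q,p}=h^{n-p,n-q}$, and that the birationally invariant linear combinations are those of the \emph{outer} Hodge numbers $h^{p,0}$. By the work of Paulsen and Schreieder~\cite{PS} there are no further polynomial relations either. What remains to be understood about the spread of Hodge numbers, a problem put forward by Simpson~\cite{Si}, is therefore mainly a matter of inequalities. These are invisible in the Hodge ring, where manifolds may be subtracted.

Hodge theory provides the Lefschetz inequalities $h^{p-1,q-1}\leq h^{p,q}$ for $p+q\leq n$. For surfaces there is one more,
\begin{equation}\label{eq:surf}
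h^{2,0}\leq h^{1,1}-1 \ ,
\end{equation}
which comes from the Bogomolov--Miyaoka--Yau inequality; see~\cite{Sch}. In higher dimensions Schreieder~\cite{Sch} excluded many candidates. Among the Betti numbers, among the Hodge numbers with $p+q\neq n$, and among those with $p\neq q$, every universal linear inequality follows from the Lefschetz inequalities. For $n\geq 3$ the same is true of linear bounds for one Hodge number in terms of another. He left open the problem of finding all universal inequalities in a given dimension. To our knowledge, no linear inequality beyond those of Lefschetz has been recorded that holds for all K\"ahler manifolds of some dimension $n\geq 3$.

In Section~\ref{s:three} we prove two such inequalities. Throughout, K\"ahler manifolds are compact and connected, and varieties are defined over $\C$.

\begin{thm}\label{t:three}
The Hodge numbers of every K\"ahler threefold satisfy
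\begin{align}
h^{2,0}&\leq (h^{1,1}-1)+h^{3,0}+h^{1,0} \ , \label{eq:I}\\
h^{2,0}&\leq (h^{1,1}-1)+\tfrac{4}{3}\, h^{3,0} \ . \label{eq:II}
\end{align}
\end{thm}

There is no assumption of minimality, on the Kodaira dimension, or on the Albanese map. We note three consequences.
\begin{enumerate}
\item[(a)] Inequality~\eqref{eq:I} says $\chi(\OO_X)\leq h^{1,1}(X)$. For a surface with $b_1=0$ the same formula is exactly $c_1^2\leq 3c_2$.
\item[(b)] By~\eqref{eq:II} the sum $h^{1,1}+h^{3,0}$ bounds $h^{2,0}$ linearly, although by~\cite{Sch} neither summand does.
\item[(c)] Every K\"ahler threefold satisfies $c_1c_2\leq 8(b_2+2)$, and the factor $8$ is optimal even for large $b_2$; see Corollary~\ref{c:c1c2}.
\end{enumerate}

The inequalities~\eqref{eq:surf}, \eqref{eq:I} and~\eqref{eq:II} are all of one kind: they bound $h^{1,1}$ from below by birational invariants. Our main result classifies the linear inequalities between $h^{1,1}$ and the outer Hodge numbers in all dimensions. We call $1\geq 0$, $h^{p,0}\geq 0$ and $h^{1,1}\geq 1$ the \emph{trivial} inequalities.

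\begin{thm}\label{t:main}
Let $n\geq 2$. An affine-linear inequality between $h^{1,1},h^{1,0},\ldots,h^{n,0}$ holds for all K\"ahler manifolds of dimension $n$ if and only if it is a non-negative linear combination of the trivial inequalities and
\begin{enumerate}
\item[(i)] inequality~\eqref{eq:surf}, if $n=2$,
\item[(ii)] inequalities~\eqref{eq:I} and~\eqref{eq:II}, if $n=3$,
\item[(iii)] nothing else, if $n\geq 4$.
\end{enumerate}
The same is true with smooth projective varieties in place of K\"ahler manifolds.
\end{thm}

For threefolds the only Hodge number missing from Theorem~\ref{t:main} is $h^{2,1}$. We have not been able to include it, and we formulate a candidate for a further inequality at the end of Section~\ref{s:class}. The constant $4/3$ in~\eqref{eq:II} is attained asymptotically by families of abelian surfaces over compact Shimura curves.

The disappearance of the inequalities in dimension four is caused by the following examples, which we construct in Section~\ref{s:ex} from the modular curve $X_1(11)$.

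\begin{thm}\label{t:four}
For every $d\geq 1$ there is a smooth projective fourfold with
$$
h^{1,0}=1 \ , \quad h^{2,0}=5d \ , \quad h^{3,0}=h^{4,0}=0 \ , \quad h^{1,1}=12 \ .
$$
\end{thm}

Varieties with $h^{2,0}$ much larger than $h^{1,1}$ were obtained in~\cite{Sch} by the Godeaux--Serre construction, which gives no control over the geometric genus. The point of Theorem~\ref{t:four} is that all the other outer Hodge numbers stay fixed.

For threefolds that are not uniruled, \eqref{eq:I} follows quickly from known results, namely Miyaoka's inequality~\cite{Mi} and the bound of Cascini and Zhang~\cite{CZ} on the singularities of a minimal model. Cascini and Tasin~\cite{CT} combined these results to bound the volume, and threefolds with $h^{1,1}=1$ were treated in~\cite[Appendix~A]{Sch}. For~\eqref{eq:II} we need a refinement of this argument for threefolds fibred over a curve. In the uniruled case one cannot simply pass to a Mori fibre space, since both inequalities fail for varieties with terminal singularities; see Remark~\ref{r:terminal}. Instead we use the following theorem, proved in Section~\ref{s:RC}, which holds in all dimensions.

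\begin{thm}\label{t:RC}
Let $f\colon X\dashrightarrow Z$ be a dominant rational map of smooth projective varieties whose general fibre is rationally connected and of positive dimension. If $K_Z$ is semiample, then $h^{1,1}(X)>h^{1,1}(Z)$.
\end{thm}

\section{Rationally connected fibrations}\label{s:RC}

In this section we prove Theorem~\ref{t:RC}. The statement is obvious if $f$ is a morphism. For a rational map, the danger is that there could be divisors in $Z$ over which $X$ has no divisor. We show that this does not happen.

Put $n=\dim X$ and $k=\dim Z$; we may assume $k\geq 1$. Let $U\subset X$ be the domain of definition of $f$, whose complement has codimension at least two. Choose a birational morphism $\pi\colon Y\longrightarrow X$ from a smooth projective variety which is an isomorphism over $U$ and for which $g=f\circ\pi$ is a morphism. We regard $U$ also as an open subset of $Y$. The hypothesis on $f$ means that the general fibre of $g$ is rationally connected.

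The first lemma uses only the assumption on $K_Z$.

\begin{lem}\label{l:sub}
If $g$ is a submersion at $y\in Y$, then $y\in U$.
\end{lem}
\begin{proof}
Let $x=\pi(y)$ and $z=g(y)$. Choose $m\geq 1$ and $\omega\in H^0(Z,mK_Z)$ with $\omega(z)\neq 0$. The pullback $f^*\omega$ is a section of $\Sym^m\Omega^k_X$ over $U$, and so it extends to a section $\Theta$ over $X$.

The local holomorphic sections of $g$ through $y$ sweep out a set with non-empty interior. Hence there is such a section $s$, defined on a connected neighbourhood $V$ of $z$, whose image meets $U$. Let $\sigma=\pi\circ s$. On the dense open subset $\sigma^{-1}(U)$ of $V$ we have $f\circ\sigma=\operatorname{id}$. It follows that $\sigma^*\Theta=\omega$ on all of $V$, and in particular $\Theta(x)\neq 0$.

The non-zero $m$-th powers form a closed submanifold of the complement of the zero section in $\Sym^m\Omega_X^k$, and $\theta\mapsto\theta^m$ is an unramified covering of this submanifold by the non-zero elements of $\Omega^k_X$. The values of $\Theta$ on $U$ are $m$-th powers. Therefore, near $x$ we can write $\Theta=\theta^m$ for a holomorphic $k$-form $\theta$ without zeros. At the points of $U$ near $x$, the form $\theta$ is locally the pullback of a $k$-form on $Z$, and its kernel is $\ker (df)$. By continuity $\theta$ is closed and decomposable on a whole neighbourhood of $x$. Its kernel is thus an integrable subbundle of corank $k$. The resulting foliation is transverse to $\sigma$, because $\sigma^*\theta$ does not vanish at $z$.

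After shrinking $V$ we can now identify a neighbourhood of $x$ with $V\times B$, where $B\subset\C^{n-k}$ is a ball, in such a way that the leaves are the sets $\{v\}\times B$ and $\sigma(v)=(v,0)$. Let $v\in\sigma^{-1}(U)$. The intersection of $\{v\}\times B$ with $U$ is the complement of a proper analytic subset of a ball, so it is connected. The map $f$ is constant on it, with value $f(\sigma(v))=v$. Thus $f$ agrees with the projection $V\times B\longrightarrow V$ on a dense open set, and so extends holomorphically across $x$. This means that $x\in U$, and hence $y\in U$.
\end{proof}

\begin{lem}\label{l:GHS}
For every prime divisor $D\subset Z$ there is a point $y\in g^{-1}(D)$ at which $g$ is a submersion.
\end{lem}
\begin{proof}
Let $C\subset Z$ be a general complete intersection curve of very ample divisors, or $C=Z$ if $k=1$. Then $C$ meets $D$, the map $g$ is transverse to $C$ by Bertini's theorem, and the fibre over a general point of $C$ is rationally connected. By the theorem of Graber, Harris and Starr~\cite{GHS}, a proper family over a smooth curve with rationally connected general fibre has a section. Let $y$ be the value of a section over $C$ at a point of $C\cap D$. The image of $dg$ at $y$ contains the tangent line of $C$, and by transversality it surjects onto the normal space of $C$.
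\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RC}]
Consider the morphism of Hodge structures
$$
f^*=\pi_*g^*\colon H^2(Z,\Q)\longrightarrow H^2(X,\Q) \ .
$$
By Lemma~\ref{l:sub} a general fibre $F$ of $g$ is contained in $U$. Every class in the image of $f^*$ restricts to zero on $F$, whereas an ample class does not. It is therefore enough to prove that $f^*$ is injective.

Suppose $f^*\alpha=0$. Then $g^*\alpha$ is a linear combination of classes of $\pi$-exceptional divisors. Since $g^*$ is injective, $\alpha$ has type $(1,1)$, and after scaling we have $\alpha=c_1(L)$ for a line bundle $L$. The extension to $X$ of the line bundle $g^*L|_U$ has vanishing rational first Chern class, so one of its powers lies in $\Pic^0(X)$. As the general fibre of $g$ is rationally connected, all holomorphic one-forms on $Y$ come from $Z$, and so $\Pic^0(Z)$ surjects onto $\Pic^0(Y)=\Pic^0(X)$. Replacing $L$ by a power and twisting by an element of $\Pic^0(Z)$, we may assume that $g^*L$ is trivial on $U$.

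Write $L=\OO_Z(A)$ for a divisor $A$. There is a rational function $\varphi$ on $Y$ whose divisor agrees with $g^*A$ on $U$. It has neither zeros nor poles on the general fibre $F\subset U$, so it is constant there. Hence $\varphi=g^*\psi$ for a rational function $\psi$ on $Z$, and the pullback of $A-\divi(\psi)$ to $U$ is zero. By Lemmas~\ref{l:sub} and~\ref{l:GHS}, over every prime divisor of $Z$ there is a point of $U$ at which $g$ is a submersion. This forces $A=\divi(\psi)$, and so $\alpha=0$.
\end{proof}

\section{The inequalities for threefolds}\label{s:three}

We now prove Theorem~\ref{t:three}. By a theorem of Lin~\cite{Lin}, every K\"ahler threefold has arbitrarily small deformations that are projective. These have the same Hodge numbers, so in the proof we may take $X$ to be a smooth projective threefold. We abbreviate
$$
q=h^{1,0}(X) \ , \quad a=h^{2,0}(X) \ , \quad p=h^{3,0}(X) \ , \quad h=h^{1,1}(X) \ ,
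$$
so that $\chi(\OO_X)=1-q+a-p$. Note that $q>0$ implies $h\geq 2$, since for a holomorphic one-form $\alpha\neq 0$ the class of $\alpha\wedge\overline\alpha$ is non-zero and has square zero. By a fibration we mean a surjective morphism with connected fibres.

\subsection{Uniruled threefolds}

Let us first recall why~\eqref{eq:surf} holds for a K\"ahler surface $S$. We may assume that $S$ is minimal with $h^{2,0}(S)>0$. Then $K_S^2\leq 9\chi(\OO_S)$, see~\cite{BHPV}, and Noether's formula gives
\begin{equation}\label{eq:Noether}
h^{1,1}(S)=10\chi(\OO_S)-K_S^2+2h^{1,0}(S) \ .
\end{equation}
The right-hand side is at least $\chi(\OO_S)+2h^{1,0}(S)\geq h^{2,0}(S)+1$.

\begin{prop}\label{p:uniruled}
If $X$ is uniruled, then $a\leq h-1$.
\end{prop}
\begin{proof}
We may assume $a>0$. Let $X\dashrightarrow S$ be the maximal rationally connected fibration, with $S$ smooth and projective; see~\cite[IV.5]{Ko}. Then $\dim S\leq 2$, and all holomorphic forms on $X$ are pulled back from $S$. Thus $S$ is a surface with $h^{2,0}(S)=a$. We may take $S$ to be minimal, and then $K_S$ is semiample. Theorem~\ref{t:RC} and~\eqref{eq:surf} give $h>h^{1,1}(S)>a$.
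\end{proof}

\subsection{Minimal models}

Suppose that $X$ is not uniruled. The minimal model program produces a $\Q$-factorial terminal threefold $X'$ birational to $X$ whose canonical divisor $K$ is nef, and in fact semiample~\cite{Ka2}. Intersection numbers of divisors with $c_2=c_2(X')$ are defined by pulling back to a resolution. We use the following three results; see also~\cite[Section~2.2]{CT}.
\begin{enumerate}
\item[(RR)] The Riemann--Roch formula~\cite{Re} reads $24\chi(\OO_X)=-K\cdot c_2+\sum (r_i-1/r_i)$, where the $r_i$ are the indices of the points in the basket of singularities of $X'$.
\item[(CZ)] These indices satisfy $\sum r_i\leq 2\rho(X)$, where $\rho(X)\leq h$ is the Picard number of the smooth threefold $X$; see~\cite[Proposition~3.3]{CZ}.
\item[(M)] For every nef divisor $N$ on $X'$ one has $(3c_2-K^2)\cdot N\geq 0$; see~\cite[Theorem~1.1]{Mi}.
\end{enumerate}

\begin{prop}\label{p:minimal}
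If $X$ is not uniruled, then
\begin{equation}\label{eq:chi}
\chi(\OO_X)\leq \frac{h}{12} \ .
\end{equation}
If moreover $f\colon X\longrightarrow C$ is a fibration over a curve of genus $g\geq 1$ with general fibre $F$, then $\chi(\OO_F)\geq 0$ and
\begin{equation}\label{eq:chirel}
\chi(\OO_X)\leq \frac{h}{12}-\frac{2}{3}(g-1)\chi(\OO_F) \ .
\end{equation}
\end{prop}
\begin{proof}
By (RR) and (CZ) we have $24\chi(\OO_X)\leq 2h-K\cdot c_2$. Since $3K\cdot c_2\geq K^3\geq 0$ by (M), this proves~\eqref{eq:chi}. For~\eqref{eq:chirel} we have to show that $K\cdot c_2\geq 16(g-1)\chi(\OO_F)$.

The extremal rays occurring in the minimal model program are spanned by rational curves, and these map to points of $C$. Thus $f$ induces a fibration $f'\colon X'\longrightarrow C$. Since terminal threefold singularities are isolated, the general fibre $F'$ is a smooth surface. It is birational to $F$ and has nef canonical bundle, so $K_{F'}^2$ and $c_2(F')$ are non-negative. Their sum is $12\chi(\OO_F)$.

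The divisor $N=K-f'^*K_C$ is nef; compare~\cite{Oh}. Indeed, for sufficiently divisible $m$ the line bundle $\OO_{X'}(mK)$ is globally generated, so $\OO_{X'}(mN)$ is a quotient of the pullback of
$$
f'_*\OO_{X'}(mN)=f_*\,\omega_{X/C}^{\otimes m} \ ,
$$
and this vector bundle is nef by Kawamata's semipositivity theorem~\cite{Ka1}.

Numerically we have $K=N+(2g-2)F'$, and therefore
$$
K^2\cdot N=N^3+2(2g-2)K_{F'}^2\geq 2(2g-2)K_{F'}^2 \ .
$$
The normal bundle of $F'$ is trivial, so $F'\cdot c_2=c_2(F')$. Applying (M) to $N$ we obtain
$$
K\cdot c_2=N\cdot c_2+(2g-2)c_2(F')\geq (2g-2)\Big(\frac{2}{3}K_{F'}^2+c_2(F')\Big)\geq 16(g-1)\chi(\OO_F) \ ,
$$
as required.
\end{proof}

\subsection{Irrational pencils}

We shall see that~\eqref{eq:chi} implies~\eqref{eq:II} unless $q$ is large compared with $h$. In that case all one-forms come from a curve. The following lemma is a variant of a classical argument for surfaces; cf.~\cite[IV.5]{BHPV}.

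\begin{lem}\label{l:pencil}
If $h\leq 2q-2$, then $X$ admits a fibration over a curve of genus $q$.
\end{lem}
\begin{proof}
Let $\kappa$ be a K\"ahler form. The tensors of rank at most one in $H^{1,0}(X)\otimes H^{0,1}(X)$ form a cone of dimension $2q-1>h$. This cone meets the kernel of the cup product map to $H^{1,1}(X)$ outside the origin. So there are non-zero holomorphic one-forms $\alpha$ and $\beta$ for which $\alpha\wedge\overline\beta$ is exact. They are linearly independent, since $\alpha\wedge\overline\alpha$ is not exact. The integral of $\alpha\wedge\beta\wedge\overline\alpha\wedge\overline\beta\wedge\kappa$ vanishes, and hence $\alpha\wedge\beta=0$. By the Castelnuovo--de Franchis theorem there is a fibration $f\colon X\longrightarrow C$ over a curve of genus $g$ with $2\leq g\leq q$.

Suppose $g<q$, and let $W$ be a complement of $f^*H^{1,0}(C)$ in $H^{1,0}(X)$. A holomorphic one-form that restricts to zero on a general fibre $F$ is pulled back from $C$, so $W$ injects into $H^{1,0}(F)$. Consider the Hermitian form $\langle u,v\rangle=\int_X u\wedge\overline v\wedge\kappa$ on $H^{1,1}(X)$. Let $\alpha_1,\ldots,\alpha_g$ be an orthonormal basis of $H^{1,0}(C)$. For $u=\sum f^*\alpha_j\wedge\overline{\beta_j}$ with $\beta_j\in W$ we have
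$$
\langle u,u\rangle=-\sum_{j=1}^g\int_F i\,\beta_j\wedge\overline{\beta_j}\wedge\kappa \ .
$$
These classes $u$ thus form a negative definite subspace $A$ of dimension $g(q-g)$. The product of two holomorphic one-forms on $C$ vanishes, so $A$ is orthogonal to $\overline A$. The class of $F$ is non-zero and is orthogonal to both. It follows that
$$
h\geq 2g(q-g)+1\geq 2q-1 \ ,
$$
contrary to the assumption.
\end{proof}

\begin{lem}\label{l:fib}
Let $f\colon X\longrightarrow C$ be a fibration over a curve of genus $g$ with general fibre $F$. Then
\begin{align}
p&\geq (g-1)\,h^{2,0}(F) \ , \label{eq:p}\\
2a+h-2&\geq 4(g-1)\,h^{1,0}(F) \ . \label{eq:b2}
\end{align}
If $h^{2,0}(F)=0$, then $p=0$, and if also $h^{1,0}(F)=0$, then $a=0$.
\end{lem}
\begin{proof}
The bundle $f_*\omega_{X/C}$ has rank $h^{2,0}(F)$ and non-negative degree~\cite{Fu}. Since $p$ is the dimension of the space of sections of $\omega_C\otimes f_*\omega_{X/C}$, inequality~\eqref{eq:p} follows from Riemann--Roch on $C$. The last sentence of the lemma follows from the exact sequences
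$$
0\longrightarrow\Omega_F^{j-1}\longrightarrow\Omega_X^j|_F\longrightarrow\Omega_F^j\longrightarrow 0
$$
for $j=3$ and $j=2$.

For~\eqref{eq:b2} we use the Leray spectral sequence of $f$ with rational coefficients. The term $E_2^{1,1}=H^1(C,R^1f_*\Q)$ survives, because the base is a curve. The fibre class and an ample class show that $E_\infty^{2,0}$ and $E_\infty^{0,2}$ are non-zero. Hence
$$
2a+h-2=b_2(X)-2\geq\dim H^1(C,R^1f_*\Q) \ .
$$
Let $\iota\colon C^\circ\longrightarrow C$ be the inclusion of the set of regular values, and let $\mathbb V$ be the restriction of $R^1f_*\Q$ to $C^\circ$. By the local invariant cycle theorem the map $R^1f_*\Q\longrightarrow \iota_*\mathbb V$ is surjective. Its kernel has finite support, so it induces an isomorphism on $H^1$. The stalks of $\iota_*\mathbb V$ have dimension $b_1(F)$ on $C^\circ$ and at most $b_1(F)$ elsewhere. The Euler characteristic of this sheaf is therefore at most $(2-2g)b_1(F)$, and so its $H^1$ has dimension at least $(2g-2)b_1(F)$.
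\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
If $X$ is uniruled, both inequalities follow from Proposition~\ref{p:uniruled}. Assume that $X$ is not uniruled. Then~\eqref{eq:chi} reads
\begin{equation}\label{eq:basic}
a\leq p+q-1+\frac{h}{12} \ ,
\end{equation}
which implies~\eqref{eq:I}. It also implies~\eqref{eq:II} if $q=0$. So let $q>0$. Then $h\geq 2$, and hence $h/12\leq (h-1)/2$. If $h\geq 2q-1$, then also $q-1\leq (h-1)/2$, and~\eqref{eq:basic} gives $a\leq p+h-1$.

In the remaining case Lemma~\ref{l:pencil} provides a fibration over a curve of genus $q\geq 2$. Let $F$ be its general fibre, and put $k=h^{1,0}(F)$. By Proposition~\ref{p:minimal} we have $\chi(\OO_F)\geq 0$.

Suppose first that $\chi(\OO_F)\geq 1$. If $h^{2,0}(F)=0$, then $k=0$, and so $a=0$ by Lemma~\ref{l:fib}. Otherwise $q-1\leq p$ by~\eqref{eq:p}, and~\eqref{eq:chirel} yields
$$
a\leq p+\frac{q-1}{3}+\frac{h}{12}\leq \frac{4}{3}\,p+h-1 \ .
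$$

Suppose finally that $\chi(\OO_F)=0$, that is, $k=h^{2,0}(F)+1$. By~\eqref{eq:b2} we have $a\geq 2k(q-1)+1-h/2$. Comparing this with~\eqref{eq:basic} we find
$$
(2k-1)(q-1)\leq p+\Big(\frac{7h}{12}-1\Big) \ .
$$
The term in brackets is positive. Either $k\geq 2$, or $k=1$ and then $p=0$ by Lemma~\ref{l:fib}. In both cases we conclude that
$$
q-1\leq \frac{p}{3}+\frac{7h}{12}-1 \ .
$$
Substituting this in~\eqref{eq:basic} gives $a\leq \frac43 p+\frac23 h-1$, which implies~\eqref{eq:II}.
\end{proof}

\section{The examples}\label{s:ex}

\subsection{The elliptic modular surface of level eleven}

The modular curve $B=X_1(11)$ has genus one. Let $S\longrightarrow B$ be the elliptic modular surface over it. This is a smooth, relatively minimal elliptic surface whose singular fibres are five of type $I_1$ and five of type $I_{11}$. It has a group of sections $\Gamma\cong\Z/11$ which meets every component of every fibre; see~\cite{DR,Sh}. So $\Gamma$ acts on $S$ by translations, and it permutes the components of each fibre transitively.

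Because $B$ has genus one, it has a connected unramified covering $B_d\longrightarrow B$ of every degree $d$, and $B_d$ again has genus one. Let $S_d\longrightarrow B_d$ be the pullback of $S$, with the induced action of $\Gamma$.

\begin{lem}\label{l:Sd}
We have $h^{1,0}(S_d)=1$ and $h^{2,0}(S_d)=5d$. The group $\Gamma$ acts trivially on all holomorphic forms on $S_d$, and $\dim H^{1,1}(S_d)^\Gamma=2$.
\end{lem}
\begin{proof}
The topological Euler characteristic of $S_d$ is $60d$, and $K_{S_d}^2=0$, so $\chi(\OO_{S_d})=5d$. As there are singular fibres of type $I_1$, all holomorphic one-forms are pulled back from $B_d$. This gives the first two numbers, and shows that the one-forms are invariant. A holomorphic two-form is, over a small disc of regular values with coordinate $t$, the product of $dt$ with a holomorphic one-form along the fibres. It is therefore invariant under translations.

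By~\eqref{eq:Noether} we have $h^{1,1}(S_d)=50d+2$. By Zariski's lemma the components of the fibres span a subspace of dimension $1+5d\cdot 10$, that is, a hyperplane. The average of any component over $\Gamma$ is a multiple of the fibre class, so the invariant part of this hyperplane has dimension one. An invariant ample class spans a complement to the hyperplane.
\end{proof}

Thus the singular surfaces $S_d/\Gamma$ violate~\eqref{eq:surf} by an arbitrarily large amount. To obtain smooth varieties we use the classical device of multiplying by a variety on which $\Gamma$ acts freely. Since the forms on $S_d$ are invariant, only the invariant forms on the second factor survive in the quotient.

\begin{proof}[Proof of Theorem~\ref{t:four}]
Let $D$ be obtained from a rational elliptic surface by logarithmic transformations of multiplicity $11$ along two smooth fibres. Then $D$ is a smooth projective surface with $h^{1,0}=h^{2,0}=0$, with $h^{1,1}=10$, and with fundamental group $\Z/11$; see~\cite[Chapter~II]{Do} or~\cite[Chapter~II]{FM}. Let $G$ be its universal covering, and identify $\Gamma$ with the group of deck transformations. The diagonal action of $\Gamma$ on $S_d\times G$ is free, so
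$$
X_d=(S_d\times G)/\Gamma
$$
is a smooth projective fourfold. By the K\"unneth formula and Lemma~\ref{l:Sd},
$$
H^{*,0}(X_d)=H^{*,0}(S_d)\otimes H^{*,0}(G)^\Gamma=H^{*,0}(S_d)\otimes H^{*,0}(D)=H^{*,0}(S_d) \ .
$$
This gives the outer Hodge numbers. Since $b_1(G)=0$, the space $H^{1,1}(X_d)$ is the direct sum of $H^{1,1}(S_d)^\Gamma$ and $H^{1,1}(D)$, and so has dimension $12$.
\end{proof}

\begin{rem}\label{r:terminal}
The fixed points of $\Gamma$ on $S_d$ are the nodes of the fibres of type $I_1$, where it acts with opposite weights. If $\Gamma$ acts on $\C P^1$ by rotations, then $(S_d\times\C P^1)/\Gamma$ is a uniruled threefold with terminal quotient singularities. Its cohomology has $h^{1,0}=1$, $h^{2,0}=5d$, $h^{3,0}=0$ and $h^{1,1}=3$, which violates both~\eqref{eq:I} and~\eqref{eq:II}. In particular, these inequalities are not formal consequences of the hard Lefschetz theorem and the Hodge--Riemann relations, which hold for projective varieties with quotient singularities.
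\end{rem}

\subsection{Extremal threefolds}

Three families will show that Theorem~\ref{t:three} cannot be improved.

\begin{ex}\label{e:RU}
Roulleau and Urz\'ua~\cite{RU} proved that the slopes $c_1^2/c_2$ of simply connected surfaces of general type are dense in $[2,3]$. Choose such surfaces $R_j$ with pairwise distinct slopes tending to $3$. Then $h^{2,0}(R_j)$ tends to infinity, and $K_{R_j}^2/\chi(\OO_{R_j})$ tends to $9$. By~\eqref{eq:Noether}, for every $n\geq 2$ the varieties $R_j\times\C P^{n-2}$ satisfy $h^{1,1}/h^{2,0}\to 1$. Their only holomorphic forms of positive degree are two-forms.
\end{ex}

\begin{ex}\label{e:T}
Let $\Gamma$ act freely on an elliptic curve $E$ by translations. The smooth projective threefold $(S_d\times E)/\Gamma$ has cohomology $H^*(S_d)^\Gamma\otimes H^*(E)$. By Lemma~\ref{l:Sd} it satisfies
$$
h^{1,0}=2 \ , \quad h^{2,0}=5d+1 \ , \quad h^{3,0}=5d \ , \quad h^{1,1}=5 \ .
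$$
\end{ex}

\begin{ex}\label{e:Kuga}
Let $C$ be a Shimura curve of sufficiently high level attached to an indefinite quaternion division algebra over $\Q$. It is compact, and its genus $g$ can be made arbitrarily large. Let $f\colon A\longrightarrow C$ be the universal family of abelian surfaces, which is a smooth projective threefold; see~\cite{KuS}. The local system $R^1f_*\C$ is $\mathbb V\oplus\mathbb V$, where $\mathbb V$ is given by the standard representation of the Fuchsian group in $SL_2(\mathbb R)$. Accordingly $R^1f_*\OO_A=L^{-1}\oplus L^{-1}$ with $L^2=\omega_C$, and $R^2f_*\OO_A=\omega_C^{-1}$. The Leray spectral sequence for $\OO_A$ and Riemann--Roch on $C$ give
$$
h^{1,0}=g \ , \quad h^{2,0}=4(g-1) \ , \quad h^{3,0}=3(g-1) \ .
$$
Next, $H^1(C,\mathbb V\oplus\mathbb V)$ has dimension $8(g-1)$, and $R^2f_*\C=\Sym^2\mathbb V\oplus\C^3$ has a three-dimensional space of global sections. Since the Leray spectral sequence of a smooth projective morphism degenerates, we get $b_2(A)=8(g-1)+4$. Therefore $h^{1,1}(A)=4$.
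\end{ex}

\section{The classification of inequalities}\label{s:class}

We can now put the inequalities and the examples together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The listed inequalities hold for K\"ahler manifolds by Section~\ref{s:three}. Conversely, suppose that
\begin{equation}\label{eq:general}
\lambda_0+\mu\,(h^{1,1}-1)+\sum_{k=1}^n\lambda_k h^{k,0}\geq 0
\end{equation}
holds for all smooth projective varieties of dimension $n$. Evaluating on $\C P^n$ gives $\lambda_0\geq 0$, and blowing up many points gives $\mu\geq 0$. For $k=1$ and for $3\leq k\leq n$, take the product of $\C P^{n-k}$ with a smooth hypersurface of large degree in $\C P^{k+1}$. It has $h^{1,1}\leq 2$, and its only holomorphic forms of positive degree are $k$-forms, of which there are arbitrarily many. Hence $\lambda_k\geq 0$ for all $k\neq 2$.

If $\lambda_2\geq 0$ as well, then~\eqref{eq:general} is a non-negative combination of trivial inequalities. This is always the case for $n\geq 4$, as one sees by evaluating on the products of $\C P^{n-4}$ with the fourfolds of Theorem~\ref{t:four}.

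It remains to consider $n\leq 3$ and $\lambda_2<0$, and we normalize so that $\lambda_2=-1$. Example~\ref{e:RU} shows that $\mu\geq 1$. For $n=2$ this means that~\eqref{eq:general} is the sum of~\eqref{eq:surf} and a non-negative combination of trivial inequalities.

For $n=3$, Examples~\ref{e:T} and~\ref{e:Kuga} give
$$
\lambda_3\geq 1 \qquad\textrm{and}\qquad \lambda_1+3\lambda_3\geq 4 \ .
$$
Put $t=\min(\lambda_1,1)\in[0,1]$. Then $\lambda_1\geq t$ and $\lambda_3\geq t+\frac43(1-t)$. Thus~\eqref{eq:general} is the sum of $t$ times~\eqref{eq:I}, of $1-t$ times~\eqref{eq:II}, and of a non-negative combination of trivial inequalities.
\end{proof}

\begin{rem}
Neither of the two inequalities for threefolds is redundant. For $m\geq 2$, the values $(h^{1,0},h^{2,0},h^{3,0},h^{1,1})=(m,m,0,2)$ satisfy~\eqref{eq:I} but not~\eqref{eq:II}, and the values $(0,4m,3m,1)$ satisfy~\eqref{eq:II} but not~\eqref{eq:I}.
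\end{rem}

It is proved in~\cite{KS} that the Euler characteristic accounts for all universal linear equations between Betti and Chern numbers. As for inequalities, the Hodge decomposition bounds $c_1c_2=24\chi(\OO_X)$ from above by roughly $12b_2$ for a K\"ahler threefold. The optimal factor is smaller.

\begin{cor}\label{c:c1c2}
Every K\"ahler threefold satisfies $c_1c_2\leq 8(b_2+2)$. Equality holds for $\C P^3$, and there are simply connected projective threefolds with $b_2\to\infty$ and $c_1c_2/b_2\to 8$.
\end{cor}
\begin{proof}
We have $\chi(\OO_X)\leq 1+h^{2,0}$ trivially, and $\chi(\OO_X)\leq h^{1,1}$ by~\eqref{eq:I}. Hence
$$
3\chi(\OO_X)\leq 2+2h^{2,0}+h^{1,1}=b_2+2 \ .
$$
For the last claim take the threefolds $R_j\times\C P^1$ of Example~\ref{e:RU}.
\end{proof}

Finally we return to the Hodge number $h^{2,1}$. It equals $5d+4$ in Example~\ref{e:T} and $3g$ in Example~\ref{e:Kuga}. In both families $h^{2,0}$ differs from $h^{2,1}+h^{1,0}$ by a bounded amount, which suggests the following question. By Proposition~\ref{p:uniruled} the answer is positive for uniruled threefolds.

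\begin{prob}
Does every K\"ahler threefold satisfy $h^{2,0}\leq (h^{1,1}-1)+h^{2,1}+h^{1,0}$?
\end{prob}

\end{document}
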